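\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{barrier}{Barrier Condition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathbf H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Sc}{\mathrm{Sc}}

\begin{document}

\title{A sharp Penrose inequality for black strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp Riemannian Penrose inequality for large horizons in the presence of a compact extra dimension. The metrics are $SO(n)$-invariant, are asymptotic to $\R^n\times S^1$ with $n\ge3$, and may depend arbitrarily on the circle. If the area radius of the horizon exceeds a dimensional multiple of the length of the circle, then the mass is at least that of the uniform black string of the same area. Equality characterizes the uniform string. No curvature bound or closeness to the string is assumed, and the horizon may be disconnected. For small horizons the inequality is false.
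\end{abstract}

\maketitle

\section{Acknowledgement}

This work starts from the last section of W.~Yu's paper \cite{yu}, which traces most of the loss in a spinorial Penrose-like inequality to the step where the spinor is replaced by a capacity. The inequality proved here was formulated, for small perturbations of the black string, by P.~Figueras, K.~Murata and H.~Reall \cite{fmr}.

\section{Preliminary and Main Results}

In this paper we determine the least mass of a large, spherically symmetric, momentarily static black hole in a space with one compact dimension.

Let $n\ge3$, $k=n-1$ and $S^1_L=\R/L\mathbb Z$, and write $(x,z)$ for a point of $\R^n\times S^1_L$. Let $\Omega$ be a nonempty bounded open $SO(n)$-invariant subset with smooth boundary and connected complement $M$. We call $(M,g)$ a \emph{Kaluza--Klein exterior} if $g$ is a smooth $SO(n)$-invariant metric with integrable scalar curvature $\Sc\ge0$, and
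\[
\partial^{\,l}(g_{ij}-\delta_{ij})=O(|x|^{-q-l}),\qquad l=0,1,2,\qquad\text{for some } q>\frac{n-2}{2}.
\]
Its ADM mass per unit length is
\[
m=\frac1{2k|\Sp^k|L}\lim_{\rho\to\infty}\int_{|x|=\rho}\ \sum_{i\le n}\ \sum_{j\le n+1}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x^i}{\rho}\,dA .
\]
The \emph{enclosing area} $A$ is the infimum of the $g$-areas of the boundaries of bounded smooth open sets containing $\overline\Omega$. If $\partial M$ is outer minimizing, $A$ is its area. We define the \emph{area radius} $r_0$ by
\[
A=|\Sp^k|\,L\,r_0^{\,k}.
\]
The radius of an $SO(n)$-orbit is denoted by $r$. Mean curvatures $H$ are taken with respect to the normal pointing to infinity.

The model is the \emph{uniform black string} of mass $m$,
\begin{equation}\label{string}
\frac{dr^2}{1-2m\,r^{2-n}}+dz^2+r^2g_{\Sp^k},
\end{equation}
whose horizon satisfies $r_0^{n-2}=2m$. Our main results are as follows.

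\begin{theorem}\label{thm1}
For each $n\ge3$ there is a constant $C(n)$ with the following property. Let $(M,g)$ be a Kaluza--Klein exterior with $H\le0$ on $\partial M$ and $r_0\ge C(n)L$. Then
\begin{equation}\label{penrose}
m\ \ge\ \frac12\,r_0^{\,n-2}=\frac12\left(\frac{A}{|\Sp^{n-1}|L}\right)^{\frac{n-2}{n-1}} .
\end{equation}
If equality holds, then an end of $M$ is isometric to the whole exterior $\{r>r_0\}$ of the uniform black string of mass $m$.
\end{theorem}

For $n=3$ the inequality reads $A\le16\pi m^2L$. The boundary may consist of any number of black holes localized on the circle, or be a non-uniform string. The hypothesis $r_0\ge C(n)L$ involves only the length of the circle at infinity. In the interior the circle may be arbitrarily long.

If $2m\ge(C(n)L)^{n-2}$, then \eqref{penrose} is trivial when $r_0<C(n)L$. Hence:

\begin{corollary}
Among all Kaluza--Klein exteriors with $H\le0$ on the boundary and given mass $m\ge\frac12(C(n)L)^{n-2}$, the uniform black string has the largest enclosing area.
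\end{corollary}

Theorem \ref{thm1} is the case $h=0$ of the next statement, which is sharp for every $h$ on the sets $\{r\ge r_0\}$ of \eqref{string}.

\begin{theorem}\label{thm2}
Let $(M,g)$ be a Kaluza--Klein exterior with $r_0\ge C(n)L$, and suppose that $rH\le kh$ on $\partial M$ for a constant $h\in[0,1)$. Then
\[
m\ge\tfrac12(1-h^2)\,r_0^{\,n-2}.
\]
If equality holds, then an end of $M$ is isometric to the part $\{r>r_0\}$ of the uniform black string of mass $m$.
\end{theorem}

Some lower bound on $r_0/L$ is necessary, even for a non-sharp inequality.

\begin{proposition}\label{small}
There are scalar-flat Kaluza--Klein exteriors with $H<0$ on the boundary for which $m/r_0^{n-2}$ is arbitrarily small.
\end{proposition}

In Section \ref{sec:barrier} we attach a quasi-local mass to curves in the orbit space, by means of a first order differential inequality. Section \ref{sec:variation} contains the estimates, and Section \ref{sec:monotone} shows that a curve can be pushed to infinity without lowering this mass. The theorems are proved in Section \ref{sec:penrose}.

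\section{Introduction and Review of Existing Results}

For asymptotically flat manifolds the basic result is the following.

\begin{theorem}[Riemannian Penrose inequality]
An asymptotically flat $n$-manifold with nonnegative scalar curvature, whose boundary is an outermost minimal hypersurface of area $A$, has mass at least $\frac12(A/|\Sp^{n-1}|)^{(n-2)/(n-1)}$.
\end{theorem}

For $n=3$ this is due to G.~Huisken and T.~Ilmanen \cite{hi} (connected boundary) and H.~Bray \cite{bray}. It was extended to $n\le7$ by Bray and D.~Lee \cite{bl}, and to all dimensions by Y.~Bi and J.~Zhu \cite{bz}.

For general initial data, Yu \cite{yu} combined blowup estimates for Jang's equation with the spinor method of M.~Herzlich \cite{herz} and obtained a conditional inequality with a constant depending on the data. B.~Allen, E.~Bryden, D.~Kazaras and M.~Khuri \cite{abkk} obtained a universal constant. A recent preprint of OpenAI \cite{oai} obtains the sharp constant by reduction to the Riemannian case.

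Much less is known when a dimension is compact. Positive mass theorems hold under spin or incompressibility conditions \cite{dai,clsz}. Data invariant under a free action of the circle reduce to the asymptotically flat case. Without this invariance a new phenomenon appears: thin black strings are unstable, as found by R.~Gregory and R.~Laflamme \cite{gl}. Figueras, Murata and Reall \cite{fmr} observed that Penrose's heuristic argument predicts \eqref{penrose} near a stable string. They also found numerically that \eqref{penrose} is violated by small time-symmetric $SO(n)$-invariant perturbations of thin strings, for $n=3$ as soon as $r_0<0.139\,L$. The study of static solutions suggests that the uniform string has the largest area at large mass; see \cite{hw}. We know of no earlier proof of a sharp, non-perturbative inequality for metrics that depend on the circle.

These examples show that no argument insensitive to the ratio $r_0/L$ can prove \eqref{penrose}. In our proof the ratio enters through a Poincar\'e inequality along curves of the orbit space. That inequality is only available where the orbits are large, and the barrier is designed so that it is not needed elsewhere.

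Several ingredients have predecessors. Our differential inequality is modelled on the angular form of the boundary Dirac equation $D\psi=\frac\lambda2H\psi$; compare \cite{herz,yu} and the work of O.~Hijazi and S.~Montiel \cite{hm}. The use of minimizing hulls, and of the logarithm of area as time, comes from \cite{hi}, although we solve no flow. Jumps are handled by the holonomy criterion for contact structures \cite{et}. The theorems reviewed above are not used in the proof.

\section{Barrier Construction}\label{sec:barrier}

\subsection{Taut Curves}

Extend $g$ over $\Omega$ as a smooth invariant metric. Away from the axis $\{x=0\}$,
\[
g=g_2+r^2g_{\Sp^k},
\]
where $g_2$ is a metric on the orbit space $\OO=(0,\infty)\times S^1_L$. For a curve $\gamma\subset\OO$, let $\sigma$, $\nu$ and $a$ be its arclength, outward normal and geodesic curvature in $g_2$. A prime denotes $d/d\sigma$ for functions on $\gamma$. The corresponding hypersurface has mean curvature $H=a+kb$, where $b=\partial_\nu\log r$. Its area is $|\Sp^k||\gamma|$, where
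\[
|\gamma|=\oint r^k\,d\sigma
\]
is the length in the metric $r^{2k}g_2$. Unless $g_2$ is mentioned, lengths and geodesics refer to this metric. In it the curvature form of $\gamma$ is $H\,d\sigma$.

A \emph{region} is a compact set $K\subset[0,\infty)\times S^1_L$ which contains the image of $\Omega$ and is bounded by the axis and an embedded, noncontractible, rectifiable closed curve $\gamma=\partial K\subset\OO$. Its \emph{radius} $R$ is defined by $|\gamma|=LR^k$. We call $K$ \emph{taut} if no noncontractible closed curve avoiding its interior is shorter than $\gamma$. We call it \emph{strictly taut} if, in addition, no larger taut region has the same radius.

\begin{lemma}\label{taut}
\begin{enumerate}
\item Let $U$ be a bounded, connected, relatively open set containing the axis and the image of $\Omega$. There is a shortest noncontractible closed curve avoiding $U$. It is a geodesic away from $\partial U$ and bounds a taut region, called a \emph{hull} of $U$.
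\item A taut region contains every sufficiently short geodesic segment joining two of its points, uniformly on compact subsets of $\OO$. In suitable smooth coordinates $(p,\xi)\in S^1\times(-1,1)$ near its boundary it is $\{\xi\le u(p)\}$, with $u$ Lipschitz and semiconcave. The curvature of its boundary is a measure $\HH\ge0$, and $R\ge r_0$.
\item The taut regions with boundary in a fixed compact subset of $\OO$ form a compact set for Hausdorff convergence. Along a convergent sequence the boundaries are eventually graphs in the coordinates of the limit, and their slopes are uniformly bounded and converge almost everywhere.
\item Suppose that a taut region $\tilde K$ contains a domain bounded by a smooth or convex arc with curvature measure $\HH$. Then $\tilde\HH\le\HH$ on the set where $\partial\tilde K$ touches this arc.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Noncontractible curves that reach far into the end are long, so a minimizer exists. A double point would split it into two shorter loops, one of them noncontractible. So it is embedded, and the connected set $U$ lies on its inner side.

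(2) A short segment outside $K$ with endpoints on $\gamma$ forms a noncontractible curve with one of the two arcs of $\gamma$, and this curve is shorter than $\gamma$. Thus $K$ is uniformly locally convex. The coordinates are given by the flow of a smooth vector field pointing strictly out of $K$. Approximating $K$ from outside gives $R\ge r_0$.

(3) Apart from tautness of the limit, these are the standard compactness properties of convex sets. A competitor for the limit can be pushed slightly outward, and is then a competitor for the late terms of the sequence. So the limit is taut.

(4) On the contact set the tangents agree except at countably many corners. By locality of derivatives of $BV$ functions \cite[Proposition 3.92]{afp}, the non-atomic parts of the two measures agree there. At a corner the larger set has the smaller exterior angle.
\end{proof}

From now on $H\,d\sigma$ is the absolutely continuous part of $\HH$, and a superscript $s$ denotes a singular part. Fix a $g_2$-orthonormal frame on $\OO$ whose first vector is $\nabla r/|\nabla r|$ near infinity. Let $\tau$ be the angle from this vector to $\nu$. It is a single-valued $BV$ function on $\gamma$, and with the appropriate orientation
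\begin{equation}\label{frame}
\HH=d\tau+\alpha
\end{equation}
for a fixed smooth one-form $\alpha$ on $\OO$.

\subsection{The Barrier}

Put
\[
\kappa=\frac{k-1}{k},\qquad S_0=\frac1{100k},\qquad \epsilon_0=\frac{S_0}{20},\qquad\Gamma_0=(1-S_0)^{-1/2}.
\]
Choose a smooth unbounded function $G\ge0$ on $\R$ with $G=0$ on $(-\infty,1]$, $0\le G'\le1$ and $|G''|\le1$. Then $(G')^2\le2G$. For a region of radius $R$ we define the following functions on $\OO$:
\[
\varphi=\log\frac rR,\qquad\Gamma=\Gamma_0e^{\epsilon_0G(-\varphi)},\qquad S=1-\Gamma^{-2},\qquad\eta=-\frac{d\log\Gamma}{d\varphi}.
\]
Thus $\Gamma=\Gamma_0$ for $\varphi\ge-1$, and $\Gamma\to\infty$ as $\varphi\to-\infty$. Since $S-S_0\ge\frac12\min(\epsilon_0G,1)$,
\begin{equation}\label{eta}
0\le\eta\le\epsilon_0,\qquad\eta^2\le4\epsilon_0(S-S_0).
\end{equation}
On $\gamma$ we use the measure $d\mu=(k\Gamma/r)\,d\sigma$.

\begin{barrier}
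Let $0<y<1$ and $\lambda=\Gamma_0/\sqrt y$. A taut region is \emph{$y$-admissible} if there is a real $BV$ function $\theta$ on its boundary such that
\begin{equation}\label{adm}
d\theta+\cos\theta\,d\mu\ \ge\ \lambda\HH .
\end{equation}
\end{barrier}

The condition weakens as $y$ increases. We define
\[
\mm(K)=\sup\big\{\tfrac12(1-y)R^{k-1}:\ K\text{ is $y$-admissible}\big\},
\]
with $\mm(K)=0$ if there is no such $y$. In the metric \eqref{string}, every circle $r=\text{const}$ has $\mm=m$.

A solution of \eqref{adm} jumps only upward, and is strictly increasing while $\cos\theta<0$. Being periodic, it can neither enter nor jump over an interval on which the cosine is negative. After adding a multiple of $2\pi$ we therefore always have
\begin{equation}\label{range}
|\theta|\le\pi/2 .
\end{equation}
Also $d\theta\ge-d\mu$ bounds the total variation of $\theta$. So admissibility passes to the limits in Lemma \ref{taut}(3), and $\mm$ is upper semicontinuous.

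By \eqref{frame}, equality in \eqref{adm} is the ordinary differential equation
\begin{equation}\label{ode}
d\Psi=\lambda\alpha-\cos(\Psi+\lambda\tau)\,d\mu,\qquad\Psi=\theta-\lambda\tau ,
\end{equation}
which has bounded coefficients. Let $F:\R\to\R$ be its return map around $\gamma$. By comparison of solutions with supersolutions, $K$ is $y$-admissible if and only if the periodic function $F(\Psi)-\Psi$ has nonpositive minimum.

If this minimum is zero, and is attained at $\Psi_0$, then $F(\Psi_0)=\Psi_0$ and $F'(\Psi_0)=1$. In that case there are periodic functions $\theta$ and $P>0$ with
\begin{equation}\label{critical}
d\theta+\cos\theta\,d\mu=\lambda\HH,\qquad dP=-P\sin\theta\,d\mu .
\end{equation}

\section{Variation Estimates}\label{sec:variation}

We abbreviate $c=\cos\theta$, $s=\sin\theta$, $Y=\lambda^{-2}$, $Z=1-Y$, and
\[
X=\frac{\lambda rH}{k\Gamma},\qquad B=\frac{\lambda rb}{\Gamma},\qquad\zeta=\frac{r'}{\Gamma}+s,\qquad W=Y(B-c)^2+\zeta^2 .
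\]
The first equation in \eqref{critical} then reads $d\theta=(X-c)\,d\mu+d^s\theta$, with $d^s\theta=\lambda\HH^s\ge0$.

\subsection{First Variation}

\begin{lemma}\label{first}
Fix $R>0$ and $\lambda\ge1$. Let $\theta$ and $P>0$ solve \eqref{critical} along a smooth arc outside the image of $\Omega$. Under a compactly supported variation of the arc with normal velocity $f$, the first variation of $\int P(d\theta+\cos\theta\,d\mu-\lambda\HH)$ is $\int PVf\,d\sigma$, where
\begin{align}
V&=\frac{\lambda k\Gamma^2}{r^2}\,(E-kZXc),\label{V}\\
E&=\frac{k+1}2(W+Zc^2)+\frac{k-1}2S+\frac{r^2\,\Sc}{2k\Gamma^2}-\eta\,(YBc-s\zeta+s^2).\label{E}
\end{align}
Moreover $E\ge S_0/4$.
\end{lemma}

\begin{proof}
By \eqref{critical} the integral is stationary in $\theta$ and $P$, so we may keep them fixed. Put $\beta=\Gamma c/r$. We have $\delta(d\sigma)=fa\,d\sigma$ and $\delta\beta=-(1+\eta)fb\beta$. The Gauss equation gives
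\[
-\delta H=f''+\frac{kr'}rf'+\frac f2\Big(\Sc+\frac{2kr''}r-\frac{k(k-1)(1-r'^2)}{r^2}+a^2+kb^2+H^2\Big).
\]
Since $P'=-k\Gamma sP/r$, two integrations by parts give
\[
\int P\Big(f''+\frac{kr'}rf'\Big)d\sigma=-\int f\Big(\frac{kP\Gamma\zeta}{r}\Big)'d\sigma .
\]
Now $(\Gamma\zeta)'=r''+\Gamma c\,\theta'-\eta\Gamma sr'/r$, so the terms containing $r''$ cancel. Using $r'=\Gamma(\zeta-s)$ we obtain
\begin{align*}
V={}&-a\theta'-k(1+\eta)b\beta-\lambda k\beta\theta'+\frac\lambda2(\Sc+a^2+kb^2+H^2)\\
&+\frac{\lambda k\Gamma^2}{r^2}\Big(\frac{k+1}2\zeta^2+\eta s(\zeta-s)+\frac{k-1}2(S-c^2)\Big).
\end{align*}
Substitute $a=H-kb$ and $\theta'=\lambda H-k\beta$. The terms not containing $\Sc$, $\zeta$, $\eta$ or $S$ add up to
\[
\frac{k(k+1)}2(\lambda b^2-2b\beta+\lambda\beta^2)-k(\lambda^2-1)\beta H ,
\]
which proves \eqref{V} and \eqref{E}. Finally $Y\le1$, so
\begin{equation}\label{cs}
|Yc(B-c)-s\zeta|\le\sqrt W .
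\end{equation}
Hence $E\ge\frac32W+\frac12S_0-\eta(\sqrt W+1)\ge S_0/4$.
\end{proof}

\subsection{Jumps}

\begin{lemma}\label{jump}
Let $K\subset\tilde K$ be taut regions with the same radius. If $K$ is $y$-admissible, then so is $\tilde K$.
\end{lemma}

\begin{proof}
The curve $\tilde\gamma=\partial\tilde K$ is a shortest curve around $K$, so it is a geodesic away from the contact set $T=\gamma\cap\tilde\gamma$. If $T$ is empty, take $\theta=0$. Otherwise $\tilde\gamma$ arises from $\gamma$ by replacing countably many arcs with outer arcs that have the same endpoints.

For $\lambda=1$ the right side of \eqref{ode} is linear in the tangent vector. It therefore defines a smooth connection $d\Psi=\alpha_\Psi$ on the bundle $\OO\times\R\to\OO$. By Lemma \ref{first} with $\lambda=1$, where $Z=0$, pushing an arc outward with fixed endpoints lowers its parallel transport. In other words, the curvature of this connection has a sign outside the image of $\Omega$. If two arcs bound a disc there, the transport along the outer arc is thus at most the transport along the inner one. This follows by sweeping out the disc, as in \cite[Section 1.3]{et}, and extends to rectifiable arcs by approximation.

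Let $\theta$ satisfy \eqref{adm} on $\gamma$. Then $\Xi=\theta-\tau$ satisfies
\begin{equation}\label{kick}
d\Xi\ge\alpha_\Xi+(\lambda-1)\HH|_T .
\end{equation}
Replace one open arc by its outer arc, and define $\Xi$ on the new arc by parallel transport of the old initial value. The final value does not exceed the old one, so \eqref{kick} persists. Replace all the arcs in turn. The total variations of $\Xi$ stay bounded, so in the limit \eqref{kick} holds on $\tilde\gamma$.

By Lemma \ref{taut}(4), $\tilde\HH\le\HH|_T$. Hence $\Xi+\tilde\tau$ satisfies \eqref{adm} on $\tilde\gamma$.
\end{proof}

\subsection{The Main Estimate}

Let $\lambda=\Gamma_0/\sqrt y$ again, and put $D=(1-y)(1-S_0)$, so that $Z=D+S_0$. We call $\gamma$ \emph{$y$-round} if it is a smooth $g_2$-geodesic on which $r$ is constant and $\partial_\nu r=\sqrt y$. The next proposition is the only source of the restriction on $R/L$.

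\begin{proposition}\label{main}
There is a constant $C(n)$ with the following property. Let $K$ be taut with $R\ge C(n)L$ and $H>0$ almost everywhere, and let $\theta$, $P$ be periodic solutions of \eqref{critical}. Then
\[
\mathcal J:=\oint P\Big(\frac{E}{kX}-Zc+\frac{\kappa D}2X+\frac{Y\eta c}k\Big)d\mu+\frac{\kappa D}2\oint P\,d^s\theta\ \ge\ 0,
\]
and $\mathcal J=0$ only if $\gamma$ is $y$-round.
\end{proposition}

\begin{proof}
The constants $c_i$, $C_i$ below are positive and depend only on $n$. Choose $\Phi$ such that $S\ge9/10$ for $\varphi\le-\Phi$. Then choose $\Phi_1>\Phi$ and a smooth function $\chi(\varphi)\in[\frac14,1]$ with
\[
\chi=1\ \text{ for }\varphi\ge-\Phi,\qquad\chi=\tfrac14\ \text{ for }\varphi\le-\Phi_1,\qquad|\chi_\varphi|\le\epsilon_0 .
\]
Put $\Lambda=S_0+D\chi/k$ and $j=c+\theta s$. By \eqref{range}, $0<j\le\pi/2$ and $cj\le1$.

We add $0=\oint d(P\Lambda\theta)$ to $\mathcal J$. Since $d\varphi=(\zeta-s)\,d\mu/k$, this gives
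\[
\mathcal J=\oint PI\,d\mu+\oint P\Big(\frac{\kappa D}2+\Lambda\Big)d^s\theta ,
\]
where $I$ is the original integrand plus $\Lambda(X-j)+\theta\Lambda_\varphi(\zeta-s)/k$. The terms of $kXI$ that contain $\eta$ are
\[
-\eta\big(Yc(B-c)-s\zeta+s^2-Yc(X-c)\big).
\]
Therefore, by \eqref{cs} and $\Sc\ge0$,
\begin{equation}\label{I}
kXI\ \ge\ \tfrac32W+Q-\eta\big(\sqrt W+s^2+|X-c|\big)+X\theta\Lambda_\varphi(\zeta-s),
\end{equation}
where
\[
Q=\frac{k+1}2Zc^2+\frac{k-1}2S-kZXc+\frac{k-1}2DX^2+k\Lambda X(X-j).
\]

\emph{Step 1: large orbits.} For $\chi=1$ one has the identity
\begin{equation}\label{square}
Q=\Big(kS_0+\frac{k+1}2D\Big)(X-c)^2+\frac{k-1}2\big(S-S_0+S_0s^2\big)-k\Lambda X\theta s .
\end{equation}
We use
\[
\eta\sqrt W\le\frac{W+\eta^2}2,\qquad\eta s^2\le\frac{S_0s^2}2,\qquad\eta|X-c|\le S_0(X-c)^2+\frac{\eta^2}{4S_0}.
\]
Together with \eqref{eta} these give, for $\varphi\ge-\Phi$,
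\begin{equation}\label{large}
kXI\ge W+S_0(X-c)^2+\tfrac14(S-S_0)-C_1X\theta^2 .
\end{equation}

\emph{Step 2: small orbits.} Let $\varphi\le-\Phi$. For $\chi=\frac14$ we have $Q=\frac{k-1}2S+Dq_1+S_0q_2$, where
\begin{align*}
q_1&=\frac{k+1}2c^2+\frac{2k-1}4X^2-X\Big(kc+\frac j4\Big)\ge\frac{\frac{k-1}2c^2-\frac k2cj-\frac1{16}j^2}{2k-1}\ge-\frac25,\\
q_2&=\frac{k+1}2c^2+kX^2-kX(c+j)\ge\frac k2X^2-\frac{9k}2 .
\end{align*}
As $S\ge9/10$ and $kS_0=1/100$, this gives $Q\ge(1+X^2)/200\ge S_0(1+X^2)$. For $\chi=1$, \eqref{square} gives $Q\ge S_0(1+X^2)-C_1X\theta^2$. The function $Q$ is affine in $\chi$. The last two terms of \eqref{I} are together at most $W+4\epsilon_0(1+X^2)$ in absolute value. Hence, for $\varphi\le-\Phi$,
\begin{equation}\label{low}
kXI\ge\tfrac12W+\tfrac12S_0(1+X^2)-C_1X\theta^2\,\mathbf 1_{\{\varphi>-\Phi_1\}} .
\end{equation}

Define
\[
\mathfrak g=\frac{(X-c)^2+W+S-S_0}{X}+\mathbf 1_{\{\varphi\le-\Phi\}},\qquad\mathcal G=\oint P\mathfrak g\,d\mu+\oint P\,d^s\theta .
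\]
Then \eqref{large} and \eqref{low} imply
\begin{equation}\label{loss}
\mathcal J\ge c_2\,\mathcal G-C_2\int_{\{\varphi>-\Phi_1\}}P\theta^2\,d\mu .
\end{equation}
The last integral is finite, so we may assume that $\mathcal G<\infty$.

\emph{Step 3: a Poincar\'e inequality.} The whole curve may be long in the measure $\mu$. Its part with large orbits is short, because $\oint r^kd\sigma=LR^k$ gives
\[
\ell:=\mu\{\varphi\ge-\Phi_1-1\}\le C_3L/R .
\]
Let $\psi(\varphi)\in[0,1]$ be a cutoff equal to $1$ for $\varphi\ge-\Phi_1$ and to $0$ for $\varphi\le-\Phi_1-1$, with $|\psi_\varphi|\le2$. Put $N=\sup P\psi\theta^2$.

Periodicity of $P$ gives $\oint\sin\theta\,d\mu=0$, and $\theta$ has no downward jumps. So $\inf\theta^2=0$, and $N$ is at most the total variation of $P\psi\theta^2$:
\[
N\le\oint P\Big(2\psi|\theta||X-c|+\psi\theta^2+|\psi_\varphi|\theta^2(|\zeta|+1)\Big)d\mu+\pi\oint P\,d^s\theta .
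\]
From $(X-c)^2\le\mathfrak gX\le\mathfrak g(1+|X-c|)$ we get $|X-c|\le\mathfrak g+\sqrt{\mathfrak g}$. Hence $2|\theta||X-c|\le5\mathfrak g+\theta^2$. Where $\psi_\varphi\ne0$ we have $\mathfrak g\ge1$, and so $|\zeta|\le\zeta^2/X+X\le4\mathfrak g$. Consequently
\[
N\le C_4\,\mathcal G+2\ell N .
\]

Choose $C(n)$ so large that $\ell\le\frac14$ and $4C_2C_4\ell\le c_2$. Then $N\le2C_4\mathcal G$. The last term in \eqref{loss} is at most $C_2\ell N$ in absolute value, so $\mathcal J\ge\frac12c_2\mathcal G$.

If $\mathcal G=0$, then $d\theta=0$, so $\theta=0$. Moreover $X=B=1$, $r'=0$ and $\Gamma=\Gamma_0$. Thus $rb=\sqrt y$ and $H=kb$, so $\gamma$ is $y$-round.
\end{proof}

\section{Monotonicity of the Mass}\label{sec:monotone}

\begin{lemma}\label{step}
Let $K$ be strictly taut and $y$-admissible, with $R\ge C(n)L$, and let $v>\kappa(1-y)$. Then there are taut regions $\tilde K\supset K$, with
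\[
t=\log\big(|\partial\tilde K|/|\partial K|\big)>0
\]
arbitrarily small, which are $(y+vt)$-admissible. Unless $\partial K$ is $y$-round, the same holds for some $v<\kappa(1-y)$.
\end{lemma}

\begin{proof}
Write $K=\{\xi\le u(p)\}$ near $\gamma$, and let $J\,dp\,d\xi$ be the area form of $g_2$. For a smooth function $\phi(p)>0$, let $K_\epsilon$ be a hull of $K\cup\{\xi<u+\epsilon\phi\}$. Any limit of $K_\epsilon$ as $\epsilon\to0$ is a taut region of radius $R$ containing $K$, hence is $K$. So $\partial K_\epsilon$ is the graph of $u+w$, where $w\ge\epsilon\phi$ is uniformly Lipschitz and tends to zero uniformly. Strict tautness gives $t>0$.

If $\min(F(\Psi)-\Psi)<0$, the conclusion holds for every $v$ by continuity. So we assume that this minimum is zero, and take $\Psi_0$, $\theta$, $P$ as in \eqref{critical}.

\emph{Expansion of the length.} The first variation of length at $u$ is a measure $\mathbf L$, comparable to $\HH$, with absolutely continuous part $r^kHJ\,dp$. The length integrand is uniformly convex in bounded slopes, and the graph of $u+w$ is no longer than the graph of $u+\epsilon\phi$. Taylor's formula gives, with constants independent of $\epsilon$,
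\begin{equation}\label{hull}
\oint(w-\epsilon\phi)\,d\mathbf L+c_0\oint w_p^2\,dp\le C\oint w^2dp+C\epsilon^2=o(\|w\|_1).
\end{equation}
Here we used $\epsilon=O(\|w\|_1)$. Both terms on the left are nonnegative. In particular $t=O(\epsilon)$ and
\[
t=\frac{\epsilon}{|\gamma|}\oint\phi\,d\mathbf L+o(\|w\|_1).
\]

\emph{Expansion of the return map.} Let $F_\epsilon$ be the return map of $\partial K_\epsilon$, with radius $Re^{t/k}$ and parameter $y+vt$. On graphs, the right side of \eqref{ode} is a smooth function of $p,u,u_p,\Psi,t$. The function $P$ is an integrating factor for the linearized equation, and we normalize it to be $1$ at the base point. The Taylor remainder is $O(\|w\|_{H^1}^2+t^2)$, so by \eqref{hull}
\begin{equation}\label{return}
\Psi_0-F_\epsilon(\Psi_0)=\oint w\,d\mathbf V+\Pi\,t+o(\|w\|_1).
\end{equation}
Here $\mathbf V$ is the Euler--Lagrange measure and $\Pi$ comes from the derivative in $t$.

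By the chain rule for $BV$ functions and Lemma \ref{first}, the absolutely continuous part of $\mathbf V$ is $PVJ\,dp$, and $|\mathbf V^s|\le C\HH^s$. To compute $\Pi$ we use $\partial_t\Gamma=\eta\Gamma/k$, $-\partial_t\lambda=\frac12\lambda^3(1-S_0)v$ and $\oint d(P\tau)=0$. They give
\begin{equation}\label{Pi}
\Pi=\oint P\,\frac{\eta c}k\,d\mu+\frac{\lambda^2(1-S_0)v}2\oint P\,(X\,d\mu+d^s\theta).
\end{equation}

Since $E\ge S_0/4$, we have $\mathbf V\ge c_1\,dp-C\mathbf L$ with $c_1>0$. So \eqref{hull} and \eqref{return} yield
\[
\Psi_0-F_\epsilon(\Psi_0)\ge\epsilon\oint\phi\,d\Big(\mathbf V+\frac\Pi{|\gamma|}\mathbf L\Big)+c_1\oint(w-\epsilon\phi)\,dp-o(\|w\|_1).
\]
If the first integral is positive for some $\phi$, then the right side is positive for small $\epsilon$, and $K_\epsilon$ is $(y+vt)$-admissible.

\emph{Existence of a good direction.} Suppose that there is no such $\phi$. Then the measure $\mathbf V+\Pi\mathbf L/|\gamma|$ is nonpositive, and hence
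\[
PV+\frac{\Pi}{|\gamma|}\,r^kH\le0\quad\text{almost everywhere.}
\]
As $V>0$ where $H=0$, it follows that $H>0$ almost everywhere. Divide by $H$ and integrate to get $\oint(PV/H)\,d\sigma+\Pi\le0$. By \eqref{V} and \eqref{Pi} this says
\[
\mathcal J+\frac{1-S_0}2\big(v-\kappa(1-y)\big)\oint P\,(X\,d\mu+d^s\theta)\le0 .
\]
For $v>\kappa(1-y)$ this contradicts Proposition \ref{main}. If it holds for all $v<\kappa(1-y)$, then $\mathcal J=0$, and $\gamma$ is $y$-round.
\end{proof}

\begin{proposition}\label{monotone}
Let $K$ be taut with radius $R\ge C(n)L$. For every $\tilde R>R$ there is a taut region $\tilde K\supset K$ of radius $\tilde R$ with $\mm(\tilde K)\ge\mm(K)$, provided that $\mm(K)>0$.
\end{proposition}

\begin{proof}
Let $K$ be $y$-admissible and let $\epsilon>0$. Put $y(t)=1-(1-y)e^{-(\kappa+\epsilon)t}$. Consider the taut regions containing $K$, of radius $Re^{t/k}\le\tilde R$, that are $y(t)$-admissible. They form a nonempty compact set, so one of them has the largest coordinate area. By Lemma \ref{jump} it is strictly taut.

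Its radius must be $\tilde R$. Otherwise Lemma \ref{step}, with $v$ strictly between $\kappa(1-y(t))$ and $y'(t)$, would produce a larger member of the set. Its mass is therefore at least
\[
\tfrac12(1-y)R^{k-1}(R/\tilde R)^{k\epsilon}.
\]
Let $\epsilon\to0$, let $y$ tend to its infimum, and use upper semicontinuity.
\end{proof}

\section{Application to Penrose Inequality}\label{sec:penrose}

\subsection{The Initial Curve}

\begin{lemma}\label{initial}
Suppose that $r_0>0$ and $rH\le kh$ on $\partial M$. For each $y\in(h^2,1)$ there is a $y$-admissible taut region.
\end{lemma}

\begin{proof}
Let $U$ be the union of the image of $\Omega$, a thin tube $\{|x|<\epsilon\}$, and thin open neighborhoods of finitely many geodesic segments. The segments are shortest paths to $\{|x|\le\epsilon/2\}$ from an interior point of each component of $\Omega$ that misses the tube. Then $U$ is connected. Its boundary is contained in finitely many smooth arcs, and we claim that on them
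\begin{equation}\label{start}
rH\le k\sqrt y\,\Gamma/\Gamma_0\qquad\text{for every }R\ge r_0 .
\end{equation}
On $\partial M$ this is the hypothesis. On the tube $rH\to k$ as $\epsilon\to0$, while $\Gamma\to\infty$ uniformly for $R\ge r_0$. Once $\epsilon$ is fixed, the sides of the remaining neighborhoods can be made as nearly geodesic as we like. This proves \eqref{start}.

Let $K$ be a hull of $U$. By Lemma \ref{taut} and \eqref{start}, $\lambda\HH\le d\mu$ on $\partial K$. So \eqref{adm} holds with $\theta=0$.
\end{proof}

\subsection{The Limit at Infinity}

\begin{lemma}\label{limit}
The boundary of a taut region of radius $R\to\infty$ has $g_2$-length $L+o(1)$, and $r/R\to1$ uniformly on it. If there are taut regions of arbitrarily large radius with $\mm\ge\bar m>0$, then $m\ge\bar m$.
\end{lemma}

\begin{proof}
Let $\rho$ be the maximum of $|x|$ on $\gamma$, and let $\gamma_\rho$ be the circle $\{|x|=\rho\}$. Tautness gives $|\gamma|\le|\gamma_\rho|$. So $\rho\to\infty$ and $|\gamma|\le(1+o(1))L\rho^k$. An arc of $g_2$-length $2L$ starting at a point with $|x|=\rho$ is already longer than this. The first assertion follows. In particular $\Gamma=\Gamma_0$ on $\gamma$.

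Near infinity $|\nabla r|=1+O(r^{-q})$ and $\nabla^2r=O(r^{-q-1})$. Hence the one-form
\[
\alpha_0=\alpha-\frac kr\cos\tau\,d\sigma
\]
is $O(r^{-q-1})$. Its exterior derivative is $O(r^{-q-2})$, since its density is the divergence of $(k/r)(\nabla r-\nabla r/|\nabla r|)$ minus the Gauss curvature of $g_2$.

Write $e_{ij}=g_{ij}-\delta_{ij}$ and $r=\rho(1+e)$ on the circles $\gamma_\rho$. Up to $O(\rho^{-2q-1})$, the integrand in the definition of $m$ is
\[
\mathcal F=\frac k\rho(e_{\rho\rho}-2e)+\partial_ze_{\rho z}-\partial_\rho e_{zz}-2k\,\partial_\rho e ,
\]
and $H-(k/r)\cos\tau=-\frac12(\mathcal F+\partial_ze_{\rho z})$. Since $2q+1>k$,
\begin{equation}\label{flux}
\oint_{\gamma_\rho}\alpha_0=-kL\,m\,R^{-k}+o(R^{-k}).
\end{equation}

Now let $\theta$ satisfy \eqref{adm} on $\gamma$ with $y=1-2\bar mR^{1-k}$. Integration gives
\begin{equation}\label{integrated}
\oint_\gamma\alpha_0\le\oint\frac kr\big(\sqrt y\cos\theta-\cos\tau\big)d\sigma .
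\end{equation}
Both $d\tau$ and $d\theta$ are bounded below by $-C\,d\sigma/R$, so $\tau$ and $\theta$ have oscillation $O(1/R)$. Because $r$ is periodic, $\oint|\nabla r|\sin\tau\,d\sigma=0$. As $\nu$ points outward, we may therefore take $\tau=O(1/R)$, and the mean value of $\tau$ is $o(\|\tau\|_2)$. Then \eqref{integrated} forces $\theta\to0$ uniformly.

We need to compare $\theta$ with $\tau$ more precisely. Since $\Gamma_0\le\lambda$, \eqref{adm} gives
\[
d(\theta-\lambda\tau)\ge-C\big(R^{-1}\tau^2+R^{-q-1}\big)d\sigma .
\]
So $\theta-\lambda\tau$ has oscillation at most $o(\|\tau\|_2)+CR^{-q-1}$. Subtracting mean values, we find
\[
\|\theta\|_2\ge(\lambda-o(1))\|\tau\|_2-CR^{-q-1}.
\]
As $\lambda\ge\Gamma_0>1$, it follows from \eqref{integrated} that, for some $c_0>0$,
\[
\oint_\gamma\alpha_0\le-kL\,\bar m\,R^{-k}-c_0R^{-1}\|\tau\|_2^2+o(R^{-k}).
\]

The $g_2$-area between $\gamma$ and $\gamma_\rho$ is at most $C(\|\tau\|_2+R^{-q})$. By Stokes' theorem the two integrals of $\alpha_0$ differ by at most
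\[
CR^{-q-2}(\|\tau\|_2+R^{-q})\le c_0R^{-1}\|\tau\|_2^2+o(R^{-k}).
\]
Comparison with \eqref{flux} gives $m\ge\bar m$.
\end{proof}

\subsection{The Sharp Inequality}

Proposition \ref{monotone} and Lemma \ref{limit} show that
\begin{equation}\label{upper}
m\ge\mm(K)\quad\text{for every taut $K$ with $R\ge C(n)L$ and $\mm(K)>0$.}
\end{equation}
Assume the hypotheses of Theorem \ref{thm2}. The region of Lemma \ref{initial} has radius $R_y\ge r_0\ge C(n)L$. Hence
\begin{equation}\label{chain}
m\ge\tfrac12(1-y)R_y^{k-1}\ge\tfrac12(1-y)r_0^{k-1}.
\end{equation}
Letting $y\downarrow h^2$ proves the inequalities in Theorems \ref{thm1} and \ref{thm2}.

\subsection{The Case of Equality}

Assume that $2m=(1-h^2)r_0^{k-1}$. By \eqref{chain}, $R_y\to r_0$ as $y\downarrow h^2$. So Proposition \ref{monotone} provides, for every $R>r_0$, taut regions of radius $R$ with $\mm$ arbitrarily close to $m$.

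\emph{Extremal curves are round.} Let $K$ be taut with radius $R>r_0$ and $\mm(K)=m$. It is $y$-admissible for $y=1-2mR^{1-k}$. Among taut regions of radius $R$ containing $K$, let $\tilde K$ have the largest area. It is strictly taut, and $y$-admissible by Lemma \ref{jump}.

If $\partial\tilde K$ were not $y$-round, the last assertion of Lemma \ref{step} would give a region with $\mm>m$, contrary to \eqref{upper}. So $\partial\tilde K$ is $y$-round and has $H>0$. Since it is a geodesic away from $\partial K$, we conclude that $\tilde K=K$.

Round curves are components of level sets of $r$ along which $\nabla r\ne0$, so two of them are equal or disjoint. Two disjoint ones cannot bound taut regions of equal radius, because the outer one would be a geodesic. Hence for each $R>r_0$ there is at most one extremal curve, which we call $\gamma^R$.

\emph{Extremal curves exist.} Call $R>r_0$ \emph{good} if, for every sequence of taut regions with radii tending to $R$ and $\mm\to m$, the boundaries stay away from the axis. The good values form an open set, by a diagonal argument. All large values are good, by Lemma \ref{limit}. For good $R$, compactness and upper semicontinuity show that $\gamma^R$ exists and is the limit of every such sequence. In particular it depends continuously on $R$.

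Suppose that all $R>R_*$ are good. The curves $\gamma^R$, $R>R_*$, then foliate an end. They are $g_2$-geodesics, and $r$ and $|\nabla r|$ are constant on each. So $\nabla r/|\nabla r|$ is parallel, and the leaves have a common $g_2$-length, which is $L$ by Lemma \ref{limit}. Thus $r=R$ on $\gamma^R$, and $|\nabla r|^2=1-2mr^{1-k}$. This end is isometric to the part $\{r>R_*\}$ of \eqref{string}.

It remains to show that $R_*$ is itself good if $R_*>r_0$. The curves $\gamma^R$ converge, as $R\downarrow R_*$, to a smooth curve $\gamma_*$ with $H>0$. Let $K_i$ be taut regions with radii tending to $R_*$ and $\mm(K_i)\to m$. By Proposition \ref{monotone}, for each $R>R_*$ they lie in taut regions whose boundaries converge to $\gamma^R$. So they eventually lie inside every $\gamma^R$.

Suppose that infinitely many $K_i$ miss a neighborhood of some point of $\gamma_*$. For $R$ near $R_*$, a chord in this neighborhood shortens $\gamma^R$ by a fixed amount. This contradicts tautness of $K_i$.

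Thus every point of $\gamma_*$ is a limit of points of $K_i$. By Lemma \ref{taut}(2), $K_i$ contains a noncontractible geodesic polygon close to $\gamma_*$. So $\partial K_i$ stays away from the axis, and $R_*$ is good.

Consequently every $R>r_0$ is good. This completes the proof of Theorems \ref{thm1} and \ref{thm2}. \qed

\subsection{Small Black Holes}

We prove Proposition \ref{small} with the familiar periodic conformally flat data. Let $L=1$ and
\[
g=U^{\frac4{n-1}}(dx^2+dz^2),\qquad U=1+\epsilon\sum_{i\in\mathbb Z}\big(|x|^2+(z-i)^2\big)^{-\frac{n-1}2}.
\]
The function $U$ is harmonic, so $\Sc=0$. The mass $m$ is a dimensional constant times $\epsilon$.

Let $\Omega$ be the Euclidean ball of radius $\varrho=(\epsilon/2)^{1/(n-1)}$ about the pole. The mean curvature of its boundary has the sign of
\[
\frac n\varrho+\frac{2n}{n-1}\frac{\partial_\varrho U}{U}=\frac n\varrho\Big(1-\frac43+o(1)\Big),
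\]
which is negative for small $\epsilon$. Since $U\ge1$, projection along a direction of $\R^n$ shows that $A\ge c_0\varrho^n$ with $c_0=c_0(n)>0$. Hence $r_0^{n-2}$ is at least a constant times $\epsilon^{n(n-2)/(n-1)^2}$. This exponent is less than $1$, so $m/r_0^{n-2}\to0$ as $\epsilon\to0$. \qed

\subsection{Conclusion}

Within the symmetry class of the Gregory--Laflamme instability, the uniform black string minimizes mass for every sufficiently large area, and is far from minimizing it for small area. Three questions are not settled here. The constant $C(n)$ can be computed from the proof, but it is very large, and we do not locate the exact threshold. The proof uses the $SO(n)$ symmetry in an essential way. Finally, it requires $\Sc\ge0$. This holds for time-symmetric and maximal data with nonnegative energy density, but a general second fundamental form would call for a Kaluza--Klein version of the Jang-type reduction in \cite{oai}.

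\end{document}
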